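\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Breathers on conical surfaces]{Breathers and non-gradient solitons on surfaces with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

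\begin{document}

\begin{abstract}
This paper shows that the normalized Ricci flow on a surface with conical singularities need not converge. On the sphere with two cone points of large angle, we construct solutions which are periodic up to diffeomorphism and are not solitons. It follows that every closed Riemann surface carries a conical metric whose flow has no Gromov--Hausdorff limit. We also construct shrinking solitons, with cone angles arbitrarily close to $2\pi$, which are not gradient solitons and which attract all nearby metrics of the same area in their conformal class.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth closed surface, the normalized Ricci flow converges to a metric of constant curvature, by the work of Hamilton \cite{Ham} and Chow \cite{Chow}. On closed manifolds of any dimension, Perelman \cite{Per}, completing work of Ivey \cite{Ivey}, proved that a breather, that is, a solution which returns to itself up to scaling and diffeomorphism, is a gradient Ricci soliton.

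We study what becomes of these facts in the presence of cone points. Let $S$ be a closed Riemann surface and let $\beta=\sum\beta_ix_i$ be a divisor with $\beta_i>-1$. A metric belongs to the conformal class $(S,\beta)$ if it is conformal and smooth away from the $x_i$ and has the form
\[
 g=e^{u}\abs{z}^{2\beta_i}\abs{dz}^2,\qquad u \text{ continuous},
\]
in a coordinate centered at $x_i$. The cone angle there is $2\pi(1+\beta_i)$. In all our examples the Euler number $\tilde\chi=\chi(S)+\sum\beta_i$ is positive. We scale the area to be $4\pi\tilde\chi$, so that the scalar curvature $R$ has average $1$ and the normalized flow reads
\begin{equation}\label{eqn_flow}
 \frac{\partial g}{\partial t}=(1-R)g .
\end{equation}

The flow which preserves the cone angles was introduced by Yin \cite{Yin1}. He constructed rotationally symmetric solitons on the tear drop and the football for all angles, and asked whether the flow exists for all time and converges to a special metric. Long time existence for all angles was proved in \cite{Yin3}, which also repairs the local theory of \cite{Yin1}. Convergence is well understood when all angles are less than $2\pi$. Mazzeo, Rubinstein and Sesum \cite{MRS} proved convergence to constant curvature if $\tilde\chi\le0$ or if Troyanov's condition holds. Phong, Song, Sturm and Wang \cite{PSSW,PSSW2} treated the remaining cases with at least three cone points. There the flow converges in the Gromov--Hausdorff sense to a gradient soliton, possibly of constant curvature, in a different conformal class. This is the conical Hamilton--Tian conjecture in complex dimension one. Gradient solitons are classified for all angles \cite{Ram,BM}, and the compact ones of nonconstant curvature are the rotationally symmetric tear drops and footballs.

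These convergence proofs do not extend to larger angles. At distance $\rho$ from a cone point of angle $2\pi a>2\pi$, solutions contain terms like $\rho^{1/a}\cos\theta$. Their Hessian is not square integrable, so Perelman's monotonicity formula cannot be justified. It has not been clear whether this is only a technical difficulty.

The main aim of this paper is to show that it is not, and that the answer to Yin's convergence question is negative. \textit{For every large integer $N$ there is a football, with both cone angles equal to $2\pi N+O(\sqrt N)$, on which \eqref{eqn_flow} has a solution that is periodic up to diffeomorphism and is not a soliton} (Theorem \ref{thm_breather}). Its curvature is $1+O(N^{-1/2})$ at all times. It has no Gromov--Hausdorff limit, and none of its subsequential limits is a soliton. By taking branched covers, we obtain \textit{a non-convergent conical Ricci flow on every closed Riemann surface} (Corollary \ref{cor_genus}).

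To our knowledge, these are the first nontrivial shrinking Ricci breathers on compact spaces. The breathers of Topping \cite{Top} and Chen \cite{Chen} are expanding and noncompact, and a smooth complete shrinking breather with Ricci curvature bounded below is a gradient soliton \cite{CZ}.

Our second aim is to show that the gradient structure is lost as soon as one angle may exceed $2\pi$. \textit{There are footballs, with both angles arbitrarily close to $2\pi$, on which an open set of initial metrics flows to a shrinking soliton that is neither gradient nor rotationally symmetric} (Theorem \ref{thm_stable}). So even when the flow converges, and the soliton of \cite{Yin1} is available in the same conformal class, the limit can be a different metric.

The two constructions are linked. We obtain the new solitons by opening two small cone singularities at non-antipodal points of a round sphere. We then lift a soliton to its $N$-fold cyclic cover. The three M\"obius degrees of freedom of the sphere can vary slowly from one sheet to the next, and we compute the $3\times3$ matrix which governs these variations. It has a pair of eigenvalues that crosses the imaginary axis, and the breathers arise by Hopf bifurcation. Reading off the long wave spectrum of a periodic wave from the family of nearby waves is the idea of Whitham's modulation theory; see \cite{Serre,JNRZ}. The bifurcation argument follows Crandall and Rabinowitz \cite{CR}, with changes needed because the domain of the Laplacian moves with the cone angles.

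Section \ref{two} introduces the function spaces. The solitons are constructed in Section \ref{three}, and the spectrum of the linearized flow is computed in Section \ref{four}. Section \ref{five} proves stability, and Section \ref{six} constructs the breathers.

\section{Weighted Sobolev spaces}\label{two}

We first fix the class of solutions, following \cite{Yin3}. Let $\tilde g$ be a metric in $(S,\beta)$ which is a flat cone near each $x_i$.

\begin{defn}\label{defn_solution}
A \textit{solution} of \eqref{eqn_flow} is a family $g(t)=e^{u(t)}\tilde g$ which, for $t>0$, is smooth and satisfies \eqref{eqn_flow} away from the cone points, and for which
\[
 \sup\abs u,\qquad \sup_t\int_S\abs{\nabla u}^2dA_{\tilde g},\qquad \iint u_t^2\,dA_{\tilde g}\,dt
\]
are finite on bounded time intervals. A metric $g$ is a (shrinking) \textit{soliton} if $(1-R)g=L_Xg$ for a smooth vector field $X$ on $S$ vanishing at the cone points. It is a \textit{gradient soliton} if $(1-R)g=2\nabla^2f$ away from the cone points for some function $f$.
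\end{defn}

\begin{lem}\label{lem_unique}
A solution is determined by its initial value.
\end{lem}
\begin{proof}
For two solutions, $\phi=e^{u_1}-e^{u_2}$ satisfies $\phi_t=\triangle_{\tilde g}(u_1-u_2)+\phi$. Multiply by a bounded increasing function of $u_1-u_2$ which approximates its sign, and integrate by parts. This is allowed because the energies are finite and points have zero capacity. We get $\frac{d}{dt}\int\abs\phi\le\int\abs\phi$.
\end{proof}

Most of the analysis takes place on the cylinders $C_N=\Real\times(\Real/2\pi N\mathbb Z)$, with coordinates $(s,\theta)$. The map $z=e^{(s+i\theta)/N}$ identifies $C_N$ with the sphere minus $0$ and $\infty$. Unless otherwise indicated, $\triangle$, $\nabla$ and integrals refer to the flat metric. We write
\[
 g=e^w(ds^2+d\theta^2),\qquad R=-e^{-w}\triangle w .
\]
If $w+2a_\pm\abs s$ has a limit as $s\to\pm\infty$, then $g$ has cone angle $2\pi Na_-$ at $z=0$ and $2\pi Na_+$ at $z=\infty$. Equation \eqref{eqn_flow} becomes
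\begin{equation}\label{eqn_w}
 w_t=e^{-w}\triangle w+1 .
\end{equation}

Fix a smooth function $\chi_+(s)$ which is $0$ for $s\le1$ and $1$ for $s\ge2$, and set $\chi_-(s)=\chi_+(-s)$.

\begin{defn}
For $0<\delta<1/N$, let
\[
 \cY^k_\delta=\{f:\cosh(\delta s)f\in H^k(C_N)\},\qquad
 \cX^k_\delta=\cY^k_\delta\oplus\operatorname{span}(\chi_+,\chi_-).
\]
We write elements of $\cX^k_\delta$ as $u=u^0+u^+\chi_++u^-\chi_-$.
\end{defn}

For $k\ge2$, the space $\cX_\delta^k$ is a Banach algebra of continuous functions on the sphere with finite energy. It is contained in the weighted H\"older space $C^{k-2,\alpha}$ of \cite{Yin1}. We shall also need the operators
\[
 \triangle_q=\partial_s^2+(\partial_\theta+iq)^2,\qquad
 J_qu=u^0+(u^+\chi_++u^-\chi_-)e^{-q\abs s}.
\]

\begin{lem}\label{lem_laplace}
(a) The kernel of $\triangle:\cX^{k+2}_\delta\to\cY^k_\delta$ consists of the constants, and its range consists of the functions with integral zero.

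(b) Let $N=1$ and $0<q<1/4$. If $u\in H^1(C_1)$ and $\triangle_qu\in\cY^0_{1/2}$, then $u\in J_q\cX^2_{1/2}$.
\end{lem}
\begin{proof}
Expand in a Fourier series in $\theta$. We get equations $u_n''-n^2u_n=f_n$, with $n\in\mathbb Z/N$ in (a), and with $n\in q+\mathbb Z$ and $\delta=1/2$ in (b). All but one of the frequencies satisfy $\abs n>\delta$. For these, $\abs{(\xi+i\eta)^2+n^2}\ge C^{-1}(1+\xi^2+n^2)$ when $\xi\in\Real$ and $\abs\eta\le\delta$, so the Fourier transform in $s$ gives the weighted estimates. The remaining equation is solved by integrating twice in (a), and by convolution with $-e^{-q\abs s}/2q$ in (b). After subtracting a multiple of $1$, respectively $e^{-q\abs s}$, at each end, the remainder lies in the weighted space by Young's inequality.
\end{proof}

Now suppose that $3/4\le a_\pm\le5/4$ and that $w+2a_\pm\abs s$ is bounded for $\pm s>0$. Put $A=-e^{-w}\triangle$ and
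\[
 \cH_0=L^2(C_N,e^w),\quad \cH_1=\{\omega\in\cH_0:\nabla\omega\in L^2\},\quad
 \cH_2=\{\omega\in\cH_1:A\omega\in\cH_0\}.
\]

\begin{lem}\label{lem_domain}
(a) $\cH_1$ embeds compactly in $L^2(C_N,e^{-\abs s})\subset\cH_0$. The operator $A$ is self-adjoint with domain $\cH_2$ and form domain $\cH_1$.

(b) $\cH_2$ embeds continuously in $\cX^2_\delta$ for $\delta\le1/2N$.

(c) For each $\delta$ there is $\eta>0$ with $\norm\omega_{L^\infty}\le C\norm\omega_{\cX^2_\delta}^{1-\eta}\norm\omega_{\cH_0}^\eta$.

The constants depend on $w$ only through the bound for $w+2a_\pm\abs s$.
\end{lem}
\begin{proof}
Integration in $s$ gives $\int\abs{\omega(s,\theta)}^2d\theta\le C(1+\abs s)\norm\omega^2_{\cH_1}$, and compactness follows from Rellich's theorem. Truncation and cut-off functions of $s/L$, $L\to\infty$, show that $C_c^\infty$ is dense in $\cH_1$. This proves (a).

If $\omega\in\cH_2$, then $\triangle\omega\in\cY^0_\delta$, and $\int\triangle\omega=0$ by (a). By Lemma \ref{lem_laplace}, $\omega$ differs from an element of $\cX^2_\delta$ by a harmonic function of finite energy, which is constant. This gives (b).

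For (c), interpolation on $\{\abs s\le L\}$ and the decay of $\omega^0$ give, for $L\geq 2$,
\[
 \norm\omega_{L^\infty}\le Ce^{CL}\norm\omega_{\cH_0}^{1/2}\norm\omega_{\cX^2_\delta}^{1/2}+Ce^{-\delta L}\norm\omega_{\cX^2_\delta}.
\]
Now optimize in $L$.
\end{proof}

\section{Solitons without rotational symmetry}\label{three}

In this section $N=1$. The function $w(s+ct,\theta)$ solves \eqref{eqn_w} if and only if
\begin{equation}\label{eqn_soliton}
 \triangle w+e^w-c\,e^ww_s=0 .
\end{equation}
In that case $R=1-cw_s$, and $g$ is a soliton with $X=c\,\partial_s$.

We start from round metrics in which the two ends are not antipodal. For $d>0$, set
\[
 \tau=\tanh d,\qquad V=1-\tau^2,\qquad D=\cosh d\cosh s-\sinh d\cos\theta,
\]
\[
 e^W=\frac2{D^2},\qquad Y=\frac1D(\sinh d\cosh s-\cosh d\cos\theta,\ \sin\theta,\ \sinh s).
\]
The map $Y$ is a conformal diffeomorphism from $C_1$ onto the unit sphere minus the points $n_\pm=(\tau,0,\pm\sqrt V)$, and it pulls back the area element $d\sigma$ to $\frac12e^Wds\,d\theta$. Thus $\triangle W+e^W=0$. Writing $y_\pm=Y\cdot n_\pm$, direct computation gives
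\begin{equation}\label{eqn_Y}
\begin{gathered}
 W_d=-2Y_1,\qquad W_\theta=-2\sinh d\;Y_2,\qquad W_s=-2\cosh d\;Y_3,\\
 \partial_sY_1=\cosh d\;Y_3(\tau-Y_1),\qquad 1-y_\pm=\frac{e^{\mp s}}{D\cosh d}.
\end{gathered}
\end{equation}

Consider $L_0=\triangle+e^W=\frac12e^W(\triangle_{S^2}+2)$ as a map from $\cX_\delta^{k+2}$ to $\cY_\delta^k$. It is a compact perturbation of $\triangle$, so it has index zero. Bounded solutions of $L_0u=0$ extend over $n_\pm$. Together with Green's formula, this gives
\begin{equation}\label{eqn_L0}
 \ker L_0=\operatorname{span}(Y_1,Y_2,Y_3),\qquad
 \operatorname{ran}L_0=\Big\{f:\int fY_j=0,\ j=1,2,3\Big\}.
\end{equation}

We prescribe the cone angles by two small parameters $p$ and $r$:
\[
 a_\pm=1+p\pm r,\qquad \ell=-2\abs s\big((a_+-1)\chi_++(a_--1)\chi_-\big).
\]
From now on $d$ ranges over a compact interval in $(0,\infty)$, and all estimates are uniform in $d$.

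\begin{lem}\label{lem_family}
For small $p,r$ there are $c,\mu\in\Real$ and $v\in\cX^3_{3/4}$, analytic in $(p,r,d)$ and vanishing at $p=r=0$, such that $w=W+\ell+v$ is even in $\theta$ and
\begin{equation}\label{eqn_family}
 \triangle w+e^w-c\,e^ww_s=\mu\,e^wW_d .
\end{equation}
Replacing $r$ by $-r$ replaces $(w(s,\theta),c,\mu)$ by $(w(-s,\theta),-c,\mu)$. Moreover $v\in\cX^k_{3/4}$ for all $k$.
\end{lem}
\begin{proof}
Work with functions which are even in $\theta$, regard \eqref{eqn_family} as an equation in $\cY^1_{3/4}$, and add the conditions $\int e^WvY_1=\int e^WvY_3=0$. The linearization of \eqref{eqn_family} in $(v,c,\mu)$ at the origin is $L_0v-ce^WW_s-\mu e^WW_d$. By \eqref{eqn_Y} and \eqref{eqn_L0}, the analytic implicit function theorem applies. The symmetry follows from uniqueness, and the regularity from Lemma \ref{lem_laplace} by induction.
\end{proof}

Solitons correspond to zeros of $\mu$. The results of this paper depend on the exact form of the function $P$ in the next proposition.

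\begin{prop}\label{prop_expansion}
Let $P=P(V)=V(\frac23-\log V)$. Then
\begin{equation}\label{eqn_expansion}
 c=\tfrac32Vr+O(\abs{pr}+\abs r^3),\qquad \mu=\tfrac32\tau\,(p-Pr^2)+O(p^2+r^4).
\end{equation}
\end{prop}
\begin{proof}
All derivatives in this proof are taken at $p=r=0$. Let
\[
 \Gamma(y)=1+y\log\frac{1-y}2,\qquad \Gamma_\pm=\Gamma(y_\pm),\qquad h=\Gamma_+-\Gamma_-.
\]
On functions of $y=Y\cdot n$ we have $\triangle_{S^2}=\partial_y(1-y^2)\partial_y$, and so
\begin{equation}\label{eqn_green}
 (\triangle_{S^2}+2)\Gamma(Y\cdot n)=4\pi\delta_n-3\,Y\cdot n .
\end{equation}
By \eqref{eqn_Y}, $\Gamma_\pm+2\abs s\chi_\pm\in\cX^3_{3/4}$. Hence $w_p-\Gamma_+-\Gamma_-$ and $w_r-h$ lie in $\cX^3_{3/4}$. Differentiating \eqref{eqn_family},
\begin{align*}
 L_0(w_p-\Gamma_+-\Gamma_-)&=e^W(c_pW_s+\mu_pW_d+3\tau Y_1),\\
 L_0(w_r-h)&=e^W(c_rW_s+\mu_rW_d+3\sqrt V\,Y_3).
\end{align*}
Both right sides vanish, by \eqref{eqn_L0}. Therefore $c_p=\mu_r=0$, $\mu_p=\frac32\tau$ and $c_r=\frac32V$. Since $w_r$ is odd in $s$, we also get $w_r=h+bY_3$ for a constant $b$.

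Differentiating twice in $r$ gives
\[
 L_0w_{rr}+e^Ww_r^2-2c_r\,\partial_s(e^Ww_r)=\mu_{rr}e^WW_d,\qquad w_{rr}\in\cX^3_{3/4}.
\]
Integrate against $Y_1$ and use \eqref{eqn_Y}. The result is
\begin{equation}\label{eqn_murr}
 -\frac{8\pi}3\mu_{rr}=\int w_r^2Y_1\,d\sigma+3\sqrt V\int w_rY_3(\tau-Y_1)\,d\sigma .
\end{equation}
From $\int_{-1}^1y\Gamma\,dy=-\frac89$, and from \eqref{eqn_green} tested with the second spherical harmonic $Y_1Y_3$, we find
\begin{equation}\label{eqn_moments}
 \int hY_3\,d\sigma=-\frac{32\pi}9\sqrt V,\qquad \int hY_1Y_3\,d\sigma=-2\pi\tau\sqrt V .
\end{equation}
The terms of \eqref{eqn_murr} containing $b$ add up to $b(-4\pi\tau\sqrt V+4\pi\tau\sqrt V)=0$. So we may replace $w_r$ by $h$.

It remains to compute $\int h^2Y_1\,d\sigma$. The function
\[
 F(y)=\frac18+(1-y^2)\Big(\frac14\log\frac{1-y}2-\frac5{16}\Big)
\]
satisfies $(\triangle_{S^2}+2)F=y\Gamma(y)$ and $\int_{-1}^1yF\,dy=-\frac1{12}$. By \eqref{eqn_green}, for unit vectors $n,n'$ with $n\cdot n'=m$,
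\[
 K(m):=\int (Y\cdot n)\,\Gamma(Y\cdot n)\,\Gamma(Y\cdot n')\,d\sigma=4\pi F(m)+\frac{\pi m}2 .
\]
In particular $K(1)=\pi$. Take $m=n_+\cdot n_-=1-2V$, so that $1-m^2=4\tau^2V$. We use $y_++y_-=2\tau Y_1$, the reflection exchanging $n_+$ and $n_-$, and the rotational symmetry of $\Gamma_-$ to obtain
\[
 \tau\int h^2Y_1\,d\sigma=\int h^2y_+\,d\sigma=(1+m)K(1)-2K(m)=8\pi\tau^2V\Big(\frac54-\log V\Big).
\]
By \eqref{eqn_moments}, the last term of \eqref{eqn_murr} equals $-\frac{14}3\pi\tau V$. The right side of \eqref{eqn_murr} is therefore $8\pi\tau P$, and $\mu_{rr}=-3\tau P$. The form of the remainders follows from the parity in $r$.
\end{proof}

Since $\mu_p\neq0$, the equation $\mu=0$ has an analytic solution
\begin{equation}\label{eqn_p}
 p=p(r,d)=P(V)r^2+O(r^4).
\end{equation}

\begin{thm}\label{thm_soliton}
For small $r>0$ and $p=p(r,d)$, the metric $g=e^w(ds^2+d\theta^2)$ is a shrinking soliton on the sphere with cone angles $2\pi a_\pm$ and curvature $1+O(r)$. It is not rotationally symmetric and it is not a gradient soliton.
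\end{thm}
\begin{proof}
We have $R=1-cw_s$ with $c>0$, so $R$ is positive and nonconstant. Also $w_\theta\not\equiv0$, because $W_\theta\not\equiv0$. It remains to prove the last assertion.

Suppose that $(1-R)g=2\nabla_g^2f$. Taking the divergence gives the standard identity $dR=R\,df$. Let $\xi=s+i\theta$. The field $\nabla_gf$ is conformal, so $\psi=e^{-w}(R_s+iR_\theta)/R$ is a holomorphic function of $\xi$. It grows at most exponentially, hence it is a Laurent polynomial $\sum\psi_ne^{n\xi}$. The divergence of $\nabla_gf$ is $2\re(\psi'+\psi w_\xi)=1-R$, which is bounded. If the largest exponent $n$ were positive, then
\[
 \psi'+\psi w_\xi=(n-a_++o(1))\,\psi_ne^{n\xi}\qquad(s\to+\infty)
\]
would have unbounded real part, since $a_+$ is not an integer. Negative exponents are excluded in the same way at the other end. So $\psi$ is constant. As observed in \cite{CLT}, the rotation of $\nabla_gf$ by a right angle is a Killing field. It has constant coefficients $(k_1,k_2)$, so $k_1w_s+k_2w_\theta=0$. Letting $s\to\infty$ gives $k_1=0$, and then $k_2=0$. Thus $R$ is constant, a contradiction.
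\end{proof}

\section{The linearized equation}\label{four}

Let $w$ be the soliton with parameters $(r,d)$, lifted to $C_N$. In the frame moving with the soliton, the linearization of \eqref{eqn_w} is
\[
 B=-A+R-c\,\partial_s=e^{-w}\cL,\qquad \cL u=\triangle u+e^wu-c\,\partial_s(e^wu).
\]
It has domain $\cH_2$ and compact resolvent. It commutes with the shift of $\theta$ by $2\pi$, so it preserves the functions $e^{iq\theta}u$, with $u$ defined on $C_1$, for each $q\in\mathbb Z/N$ with $-\frac12<q\le\frac12$. On $u$ it acts as
\[
 B_q=e^{-w}\cL_q,\qquad \cL_q=\cL+2iq\,\partial_\theta-q^2,
\]
and finite energy means that $\nabla_qu=(u_s,u_\theta+iqu)\in L^2(C_1)$. This defines $B_q$ for every real $q$. The reflection in $\theta$ exchanges $q$ and $-q$. Combined with complex conjugation, it shows that the spectrum of each $B_q$ is symmetric about the real axis.

We first locate the part of the spectrum that matters.

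\begin{lem}\label{lem_localize}
Let $r_n\to0$ and $q_n\in[0,\frac12]$, and let $\lambda_n$ be an eigenvalue of $B_{q_n}$. Assume either that $\re\lambda_n=0$, or that $\re\lambda_n\ge0$, $q_n=0$ and the eigenfunction has mean zero with respect to $g$. Then $\lambda_n\to0$ and $q_n\to0$.
\end{lem}
\begin{proof}
Normalize the eigenfunction by $\int e^w\abs u^2=1$. Then
\[
 \lambda+\int\abs{\nabla_qu}^2=1+c\int e^wu\,\bar u_s .
\]
As $c\to0$, the energies and the $\lambda_n$ are bounded, and $\im\lambda_n\to0$. Lemma \ref{lem_domain}(a), applied to $\abs u$, shows that no mass escapes to the ends. Along a subsequence we obtain $d$, $q$, a real $\lambda\ge0$ and a finite energy solution $u\ne0$ of
\[
 \triangle_qu+(1-\lambda)e^Wu=0 .
\]
In the second case, $u$ is a mean zero eigenfunction of $-\triangle_{S^2}$ with eigenvalue $2(1-\lambda)\le2$, so $\lambda=0$.

In the first case $\lambda=0$, and we must exclude $q>0$. If $q>0$, then $u\in H^1(C_1)$, so $u$ and its derivatives tend to zero at the ends. The function $f=e^{iq\theta}u$ solves $\triangle f+e^Wf=0$ on $\Real^2$. We use a classical argument; compare \cite{MR}. With $\xi=s+i\theta$, the equations for $f$ and $W$ show that $f_{\xi\xi}-W_\xi f_\xi$ is holomorphic. It is bounded and tends to zero as $\abs s\to\infty$, so it vanishes. The same holds with $\bar\xi$ in place of $\xi$. Hence $\nabla^2f=-fg_{S^2}$ in the metric pulled back by $Y$. A solution of this system is determined by its value and gradient at one point, so $f$ is a combination of the $Y_j$. Then $f$ is $2\pi$-periodic in $\theta$, which contradicts $e^{2\pi iq}\ne1$.
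\end{proof}

Define
\[
 b_1=VP'(V)=-V\Big(\frac13+\log V\Big),\qquad b_2=2P-1-b_1=V\Big(\frac53-\log V\Big)-1,
\]
and
\begin{equation}\label{eqn_Q}
 Q(\Lambda,k,r)=\Lambda^3+(k-b_1r^2)\Lambda^2+Vk(b_2r^2-Vk)\Lambda+V^2k^2(r^2-k).
\end{equation}

\begin{prop}\label{prop_matrix}
There is a $3\times3$ matrix $M(\lambda,q,r)$, analytic near the origin, with the following properties. For small $q\ge0$ and small real $r$, the eigenvalues of $B_q$ in a fixed neighborhood of $0$ are the zeros of $\det M$, counted with algebraic multiplicity. With $\rho^2=\abs\Lambda+\abs k+\abs r^2$,
\begin{equation}\label{eqn_det}
 \det M(3\tau^2\Lambda,2\tau^2k,r)=-27\tau^6Q(\Lambda,k,r)+O(\rho^7).
\end{equation}
Moreover, the real number $\mu_d$ equals $3\tau^2b_1r^2+O(r^4)$, and
\begin{equation}\label{eqn_det0}
 \det M(\lambda,0,r)=\lambda^2\big(\mu_d-\lambda+O(\abs\lambda^2+\abs{r\lambda})\big).
\end{equation}
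\end{prop}

\begin{proof}
\textit{Step 1: reduction.} Write $\cX=\cX^2_{1/2}$ and $\cY=\cY^0_{1/2}$ on $C_1$. Since $\triangle_qe^{-q\abs s}=0$ for $s\ne0$, the operator
\[
 \cP=(\cL_q-\lambda e^w)J_q:\cX\to\cY
\]
is bounded and analytic in $(\lambda,q,r)$. It equals $L_0$ at the origin. By Lemma \ref{lem_laplace}(b) for $q>0$ and Lemma \ref{lem_domain}(b) for $q=0$, the generalized eigenfunctions of $B_q$ lie in $J_q\cX$. Conversely, elements of $J_q\cX$ have finite energy. So $J_q$ identifies the Jordan chains of $\cP$ with those of $B_q$.

Set
\[
 e_1=e^wW_d,\qquad e_2=e^ww_\theta,\qquad e_3=e^ww_s,
\]
and let $\Pi u=\int e^WuY\in\mathbb C^3$. By \eqref{eqn_L0}, the map
\[
 \cX\times\mathbb C^3\to\cY\times\mathbb C^3,\qquad (u,m)\mapsto\Big(\cP u-\sum m_ie_i,\ \Pi u\Big)
\]
is invertible near the origin. Define $M_0x=m$, where $(u,m)$ is the preimage of $(0,x)$. This is a Grushin reduction, see \cite{SZ}: $\cP$ is analytically equivalent to the direct sum of $M_0$ and an invertible operator. Thus $\det M_0$ counts the eigenvalues with multiplicity.

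We shall choose $u_1,u_2,u_3\in\cX$, analytic in $(q,r)$ and equal to $W_d,W_\theta,W_s$ at the origin, and put $M=M_0\cdot(\Pi u_1,\Pi u_2,\Pi u_3)$. The second factor is invertible. If $\cP u_j=\sum_im_{ij}e_i+f_j$, then $M_{ij}=m_{ij}+O(\norm{f_j}_\cY)$.

\textit{Step 2: identities.} Below, derivatives with respect to parameters are those of the three-parameter family of Lemma \ref{lem_family}, evaluated where $\mu=0$. For any such derivative $\partial$, equation \eqref{eqn_family} gives
\begin{equation}\label{eqn_param}
 \cL(\partial w)=(\partial\mu)e_1+(\partial c)e_3 .
\end{equation}
From \eqref{eqn_soliton} we get $\cL w_s=\cL w_\theta=0$ and
\begin{equation}\label{eqn_sym}
 \cL(sw_\theta)=2w_{s\theta}-ce_2,\qquad \cL(sw_s+2)=-2w_{\theta\theta}-ce_3 .
\end{equation}
For $u,u'\in\cX$, Taylor expansion in $q$ gives
\begin{equation}\label{eqn_taylor}
\begin{split}
 \cP(u+qu')={}&\cL u-\lambda e^wu+q\Big(2iu_\theta+\cL\big(u'-\abs s(u^+\chi_++u^-\chi_-)\big)\Big)\\
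 &+O(\abs q^2+\abs{q\lambda}).
\end{split}
\end{equation}
We shall use the two derivatives
\begin{align*}
 \cS&=a_-\partial_{a_-}+a_+\partial_{a_+}=(1+p)\partial_p+r\partial_r,\\
 \cT&=a_-\partial_{a_-}-a_+\partial_{a_+}=-r\partial_p-(1+p)\partial_r .
\end{align*}

\textit{Step 3: the three columns.} The limits of $w_s$ at the ends are $w_s^\pm=\mp2a_\pm$, so $-\abs s(w_s^+\chi_++w_s^-\chi_-)=\cT\ell$. Take $u_3=w_s+q(\cT v-isw_\theta)$. By \eqref{eqn_param}--\eqref{eqn_taylor},
\begin{equation}\label{eqn_col3}
 \cP u_3=-\lambda e_3+q\big((\cT\mu)e_1+ice_2+(\cT c)e_3\big)+O(\abs q^2+\abs{q\lambda}).
\end{equation}

The functions $sw_s$ and $\cS w$ have the same linear growth, and $w_\theta^\pm=0$. So $u_2=w_\theta+iq(sw_s+2-\cS w)$ belongs to $\cX$, and
\begin{equation}\label{eqn_col2}
 \cP u_2=-\lambda e_2-iq\big((\cS\mu)e_1+(c+\cS c)e_3\big)+O(\abs q^2+\abs{q\lambda}).
\end{equation}
In both cases the factor $s$ is absorbed by the passage from the weight $3/4$ to the weight $1/2$.

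At $r=0$, the coefficient of $q$ in \eqref{eqn_col2} says that $2W_{\theta\theta}+\frac32\tau e^WW_d$ is in the range of $L_0$. Integrating it against $W_d$ and using \eqref{eqn_Y},
\[
 2\int W_{d\theta}W_\theta=\frac{3\tau}2\int e^WW_d^2=\frac{3V}{2\tau}\int e^WW_\theta^2 .
\]
As $W_{d\theta}$ is odd in $\theta$, it follows from \eqref{eqn_L0} that $2W_{d\theta}=\frac{3V}{2\tau}e^WW_\theta+L_0\phi$ for some $\phi\in\cX$. Since $W_d^\pm=-2\tau$, we have $-\abs s(W_d^+\chi_++W_d^-\chi_-)=-\tau\ell_p$. Take $u_1=w_d-q(\tau v_p+i\phi)$. Evaluating the coefficients of $\lambda$ and $q$ at $r=0$, we find
\begin{equation}\label{eqn_col1}
 \cP u_1=(\mu_d-\lambda)e_1+c_de_3+\frac{3q}2\Big(-\tau^2e_1+\frac{iV}\tau e_2\Big)+O(\rho^3).
\end{equation}

\textit{Step 4: the determinant.} The remainders in \eqref{eqn_expansion} are analytic and may be differentiated. With \eqref{eqn_p} and $V_d=-2\tau V$, this gives
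\[
\begin{aligned}
 \mu_d&=3\tau^2b_1r^2+O(r^4),&\qquad c_d&=-3\tau Vr+O(r^3),\\
 \cS\mu&=\tfrac32\tau+O(r^2),& c+\cS c&=O(r),\\
 \cT\mu&=\tfrac32\tau(2P-1)r+O(r^3),& \cT c&=-\tfrac32V+O(r^2).
\end{aligned}
\]
Substitute these into \eqref{eqn_col3}--\eqref{eqn_col1}, with $\lambda=3\tau^2\Lambda$ and $q=2\tau^2k$. Then $M/3\tau^2$ equals
\[
 \begin{pmatrix}
 b_1r^2-\tau^2k-\Lambda&-i\tau k&\tau(2P-1)rk\\
 iVk/\tau&-\Lambda&iVrk\\
 -Vr/\tau&0&-Vk-\Lambda
 \end{pmatrix},
\]
up to errors $O(\rho^3)$ in the first two columns and $O(\rho^4)$ in the third. The determinant of the displayed matrix is $-Q$. Multiply the third row by $\rho$ and divide the third column by $\rho$. All entries become $O(\rho^2)$ and all errors $O(\rho^3)$, which proves \eqref{eqn_det}.

When $q=0$, the errors in \eqref{eqn_col3} and \eqref{eqn_col2} vanish, and the error in \eqref{eqn_col1} is $\lambda e^w(W_d-w_d)=O(\abs{r\lambda})$. This proves \eqref{eqn_det0}.
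\end{proof}

The next lemma is the source of the oscillation.

\begin{lem}\label{lem_cubic}
Let $\tau=1/3$. There are $k_0\in(\frac15,\frac14)$ and $y_0>0$ such that the zeros of $Q$ with $\Lambda\in i\Real$, $k\ge0$, $r\ge0$ are exactly
\[
 (\Lambda,k)=(0,0),\quad(0,r^2),\quad(\pm iy_0r^2,k_0r^2).
\]
The root $iy_0$ of $Q(\cdot,k_0,1)$ is simple, and it crosses the imaginary axis with nonzero speed as $k$ passes $k_0$.
\end{lem}
\begin{proof}
Here $V=8/9$ and $\log(9/8)=0.11778\ldots$, so
\[
 b_1=-0.1916\ldots,\qquad b_2=0.5861\ldots,\qquad b_3:=b_2+Vb_1-V=-0.4730\ldots
\]
Write $Q=\Lambda^3+A_1\Lambda^2+A_2\Lambda+A_3$. Zero is a root exactly when $k=0$ or $k=r^2$. A number $iy$ with $y\ne0$ real is a root exactly when $y^2=A_2$ and $A_1A_2=A_3$. The first condition forces $k,r>0$. For the second, we compute
\[
 A_1A_2-A_3=Vkr^2(b_3k-b_1b_2r^2).
\]
So $k=k_0r^2$ with $k_0=b_1b_2/b_3=0.237\ldots$, and $y_0^2=Vk_0(b_2-Vk_0)=0.079\ldots$ is positive. For $r=1$ and $k$ near $k_0$, write the roots as $x\pm iy$ and $x'\in\Real$. Then $A_1A_2-A_3=-2x((x+x')^2+y^2)$. The left side has a simple zero at $k_0$, and therefore so does $x$.
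\end{proof}

\begin{prop}\label{prop_hopf}
Let $\tau=1/3$, and let $B$ act on the functions on $C_N$ which are even in $\theta$. For every large $N$ there are $\nu_N>0$ and $r_N>0$, with $r_N=O(N^{-1/2})$, such that:

(a) for $r=r_N$, the spectrum of $B$ on the imaginary axis consists of the algebraically simple eigenvalues $0$ and $\pm i\nu_N$, and $\ker B$ is spanned by $w_s$;

(b) for $r$ near $r_N$, there is an eigenvalue $\lambda(r)$, continuous in $r$, with $\lambda(r_N)=i\nu_N$, whose real part is positive on one side of $r_N$ and negative on the other.
\end{prop}
\begin{proof}
By \eqref{eqn_det}, the function $r^{-6}\det M(3\tau^2r^2\Lambda,2\tau^2r^2k,r)$ extends analytically to $r=0$, where it equals $-27\tau^6Q(\Lambda,k,1)$. By Lemma \ref{lem_cubic}, its zeros near $(iy_0,k_0,0)$ are simple and form an analytic graph $\Lambda(k,r)$. The real part of $\Lambda(k,r)$ changes sign across an analytic curve $k=k(r)$ with $k(0)=k_0$. The function $2\tau^2r^2k(r)$ is strictly increasing for small $r>0$. Define $r_N$ by
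\[
 2\tau^2r_N^2k(r_N)=\frac1N .
\]
Then $\lambda(r)=3\tau^2r^2\Lambda\big(1/(2\tau^2r^2N),r\big)$ is a simple eigenvalue of $B_{1/N}$ with the properties in (b).

An even function is determined by its components with $0\le q\le\frac12$, and those with $0<q<\frac12$ are arbitrary. So for (a) we must examine $q=j/N$ with $0\le j\le N/2$. By Lemma \ref{lem_localize}, only small $\lambda$ and $q$ need to be considered.

Let $j=0$. We have $\mu_d\ne0$, and $\abs{\mu_d-\lambda}\ge\abs\lambda$ for imaginary $\lambda$. By \eqref{eqn_det0}, the only imaginary eigenvalue is $0$, with multiplicity two. Its eigenfunctions are $w_s$, which is even, and $w_\theta$, which is odd.

Suppose now that, along a sequence $N\to\infty$, the operator $B_{j/N}$ has an imaginary eigenvalue $\lambda$ for some $j=j_N\ge1$. Divide \eqref{eqn_det} by $\rho^6$ and pass to a subsequence. The point $(\Lambda/\rho^2,k/\rho^2,r_N/\rho)$ converges to a nonzero zero of $Q$. By Lemma \ref{lem_cubic}, the last coordinate of this zero is positive, and $k/r_N^2=j\,k(r_N)$ tends to $0$, $1$ or $k_0$. This limit is a positive integer multiple of $k_0$, and $1/k_0$ is not an integer. Hence $j=1$ for large $N$, and $\Lambda/r_N^2\to\pm iy_0$. By the local uniqueness above and the symmetry under conjugation, $\lambda=\pm i\nu_N$.
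\end{proof}

\section{Stability}\label{five}

In this section $N=1$. We show that the solitons with $b_1<0$ attract the flow. We use the following theorem of Pr\"uss, Simonett and Zacher \cite[Theorem 2.1]{PSZ}.

\begin{thm}\label{thm_psz}
Let $X_1\subset X_0$ be densely embedded Banach spaces, let $1<n<\infty$, and set $X_*=(X_0,X_1)_{1-1/n,n}$. Consider $\dot u+\mathbf A(u)u=\mathbf F(u)$, where $(\mathbf A,\mathbf F)$ is a $C^1$ map from a neighborhood of $0$ in $X_*$ to $L(X_1,X_0)\times X_0$. Assume that $0$ is an equilibrium and that $\mathbf A(0)$ has maximal $L^n$ regularity. Let $\dot u+\mathbf A_0u=0$ be the linearized equation. Assume that the equilibria near $0$ form a finite dimensional $C^1$ manifold in $X_1$ with tangent space $\ker\mathbf A_0$, that $0$ is a semisimple eigenvalue of $\mathbf A_0$, and that the rest of its spectrum has positive real part. Then $0$ is stable in $X_*$, and every solution starting close to $0$ in $X_*$ exists for all time and converges exponentially in $X_*$ to an equilibrium.
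\end{thm}

\begin{thm}\label{thm_stable}
Let $S$ be the Riemann sphere and $\beta=\beta_1x_1+\beta_2x_2$. Suppose that $\beta_2-\beta_1>0$ is sufficiently small and that
\[
 0.34\le\frac{\beta_1+\beta_2}{(\beta_2-\beta_1)^2}\le0.35 .
\]
Then $(S,\beta)$ contains a shrinking soliton $g$ which is neither gradient nor rotationally symmetric, and which is stable in the following sense. If $e^{\omega_0}g$ has the same area as $g$ and $\norm{\omega_0}_{\cH_2}$ is small, then the solution $g(t)$ of \eqref{eqn_flow} starting at $e^{\omega_0}g$ satisfies $\varphi_t^*g(t)=e^{u(t)}g$, where the $\varphi_t$ are automorphisms of $(S,\beta)$ and $\sup\abs{u(t)}\to0$ exponentially.
\end{thm}
\begin{proof}
Put $\beta_1=p-r$ and $\beta_2=p+r$, so that $0.68\le p/r^2\le0.70$. On the interval $e^{-1/3}<V<1$ we have $b_1<0$, and $P$ decreases from $e^{-1/3}=0.716\ldots$ to $2/3$. By \eqref{eqn_p} and the intermediate value theorem, $p=p(r,d)$ for some $d$ whose $V$ lies in a fixed compact subinterval. Let $g$ be the soliton of Theorem \ref{thm_soliton}.

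Denote the average with respect to $g$ by $\langle\cdot\rangle$. Note that $\langle R\rangle=1$. Consider
\begin{equation}\label{eqn_modified}
 \omega_t=-\langle e^\omega\rangle e^{-\omega}(A\omega+R)+R-c\,\omega_s .
\end{equation}
This equation preserves $\langle e^\omega\rangle$. When that average is $1$, it says that $(w+\omega)(s+ct,\theta,t)$ solves \eqref{eqn_w}.

Take $X_0=\cH_0$ and $X_1=\cH_2$. For large $n$, Lemma \ref{lem_domain} gives $X_*\subset L^\infty\cap\cH_1$. So \eqref{eqn_modified} has the form required in Theorem \ref{thm_psz}, with $\mathbf A(0)=A$. A nonnegative self-adjoint operator has maximal $L^n$ regularity \cite{dS}.

Since $B1=R$, the linearization of the right side of \eqref{eqn_modified} is $\omega\mapsto B(\omega-\langle\omega\rangle)$. It annihilates the constants and preserves the functions of mean zero. On the latter, every eigenvalue with $\re\lambda\ge0$ is small, by Lemma \ref{lem_localize}. Since $\mu_d<0$, we have $\abs{\mu_d-\lambda}\ge\abs\lambda$ for such $\lambda$. By \eqref{eqn_det0}, the only such eigenvalue is $0$, with multiplicity two. Thus $0$ is a semisimple eigenvalue of the linearization, with eigenspace spanned by $1,w_s,w_\theta$, and the rest of the spectrum has negative real part.

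This eigenspace is tangent to the manifold of equilibria
\[
 w(s+\sigma,\theta+\vartheta)-w(s,\theta)+b,\qquad \sigma,\vartheta,b\in\Real .
\]
By the implicit function theorem, all small equilibria lie on a three dimensional manifold, so there are no others. Theorem \ref{thm_psz} now shows that $\omega$ converges exponentially in $L^\infty$ to one of them, and $b=0$ because the area is preserved. The resulting flow is smooth for $t>0$ away from the cone points, by interior regularity. It satisfies Definition \ref{defn_solution}, so it is $g(t)$ by Lemma \ref{lem_unique}.
\end{proof}

\section{Breathers}\label{six}

Fix $\tau=1/3$ and a large $N$. All functions on $C_N$ in this section are even in $\theta$. We look for a solution of \eqref{eqn_w} of the form
\begin{equation}\label{eqn_ansatz}
 (w+\omega)(s+(c+\gamma)t,\ \theta,\ \nu t),
\end{equation}
where $\omega$ is $2\pi$-periodic in time, $\gamma$ is a small constant, and $(r,\nu)$ is close to $(r_N,\nu_N)$. The equation for $\omega$ is
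\begin{equation}\label{eqn_periodic}
 \nu\omega_t-B\omega+\gamma w_s=\mathcal N:=(1-e^{-\omega})A\omega+R(1-e^{-\omega}-\omega)-\gamma\omega_s .
\end{equation}

The spaces $\cH_j$ depend on $r$, because the cone angles do. To compare them, we introduce the coordinate $x$ by
\[
 s=x+\sum_\pm\Big(\frac{a_\pm(r_N)}{a_\pm(r)}-1\Big)x\,\chi_\pm(x).
\]
In the coordinates $(x,\theta)$, the linear growth of $w$ does not depend on $r$. By Lemma \ref{lem_family}, the functions $w-w|_{r=r_N}$, $ds/dx$, $w_s$ and $R$ depend continuously on $r$ in $L^\infty$. So $\cH_0$ and $\cH_1$ become fixed spaces, on which the inner product and the forms of $A$ and $B$ vary continuously in norm. In particular, the resolvent of $B$ is norm continuous on $\cH_0$. Hence the simple eigenvalue $\lambda(r)$ has an eigenfunction $\zeta_r$ which is continuous in $\cH_0$.

The space $\cH_2$ still moves with $r$. For this reason we use $f=(\nu\partial_t+1+A)\omega$ as the unknown. Let $Z$ be the real space $H^5(\Real/2\pi\mathbb Z;\cH_0)$. For $f=\sum f_je^{ijt}\in Z$, set
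\[
 \omega=\cK f=\sum_j\omega_je^{ijt},\qquad \omega_j=K_jf_j,\qquad K_j=(ij\nu+1+A)^{-1}.
\]

\begin{lem}\label{lem_K}
The operators $\cK$, $\partial_t\cK$, $\partial_s\cK$, $A\cK$ on $Z$, and the operator $\cK:Z\to H^5(\Real/2\pi\mathbb Z;L^\infty)$, are bounded and depend continuously in norm on $(r,\nu)$.
\end{lem}
\begin{proof}
Give $\cH_1$ the norm whose square is $\int\abs{\nabla\omega}^2+(1+\abs j)\norm\omega_{\cH_0}^2$, computed at $r_N$. In this norm the form of $ij\nu+1+A$ is bounded, coercive in absolute value, and continuous in $(r,\nu)$, all uniformly in $j$. An element $f\in\cH_0$ has dual norm at most $C(1+\abs j)^{-1/2}\norm f_{\cH_0}$. By the Lax--Milgram lemma, the operators
\[
 (1+\abs j)K_j:\cH_0\to\cH_0,\qquad (1+\abs j)^{1/2}K_j:\cH_0\to\cH_1
\]
are bounded and continuous in $(r,\nu)$, uniformly in $j$. So is $AK_j=1-(ij\nu+1)K_j$. By Lemma \ref{lem_domain}(b), $K_j$ is uniformly bounded into $\cX^2_{1/2N}$ in the coordinate $s$, hence into $\cX^2_{1/4N}$ in the coordinate $x$. By Lemma \ref{lem_domain}(c), $K_j:\cH_0\to L^\infty$ is therefore continuous in $(r,\nu)$, uniformly in $j$.

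Parseval's identity now gives the assertions on $Z$, and a uniform bound for $\cK:Z\to H^5(\Real/2\pi\mathbb Z;\cX^2_{1/4N})$. The last assertion follows by applying Lemma \ref{lem_domain}(c) at each time to the time derivatives of the difference of two solutions, and then H\"older's inequality in $t$.
\end{proof}

\begin{lem}\label{lem_periodic}
For every small $\varepsilon>0$, equation \eqref{eqn_periodic} has a solution $\omega=\cK f$ with $(r,\nu)$ close to $(r_N,\nu_N)$, $\norm f_Z+\abs\gamma=O(\varepsilon)$ and $\omega_t\not\equiv0$.
\end{lem}
\begin{proof}
Let $\Pi_0$ and $\Pi_1$ be the inner products with $w_s$ and $\zeta_r$, taken at $r=r_N$. Define an operator on $Z\times\Real\times\mathbb C$ by
\[
 \mathcal A(f,\gamma,\kappa)=\big(\nu\omega_t-B\omega+\gamma w_s-\re(\kappa e^{it}\zeta_r),\ \Pi_0\omega_0,\ \Pi_1\omega_1\big).
\]
It is norm continuous in $(r,\nu)$ by Lemma \ref{lem_K}. We check one Fourier mode at a time that it is invertible at $(r_N,\nu_N)$. For $\abs j\ge2$, it acts on $f_j$ by
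\[
 (ij\nu-B)K_j=1-(1+R-c\,\partial_s)K_j .
\]
This is invertible by Proposition \ref{prop_hopf}(a), and it tends to the identity as $\abs j\to\infty$. For $j=0$ and $j=1$, the eigenvalue $ij\nu$ is algebraically simple. So the term containing $\gamma$, respectively $\kappa$, spans a complement to the range of $ij\nu-B$, and $\Pi_j$ does not vanish on its kernel. The mode $j=-1$ is the conjugate of the mode $j=1$. Hence $\mathcal A$ is invertible for $(r,\nu)$ near $(r_N,\nu_N)$.

The space $H^5(\Real/2\pi\mathbb Z;L^\infty)$ is a Banach algebra which acts on $Z$ by multiplication. By Lemma \ref{lem_K}, $\mathcal N$ is an analytic map of $(f,\gamma)\in Z\times\Real$ into $Z$, vanishing to second order at the origin and continuous in $(r,\nu)$. By the contraction principle, the equation
\[
 \mathcal A(f,\gamma,\kappa)=\big(\mathcal N,\ 0,\ \tfrac12\varepsilon\,\Pi_1\zeta_r\big)
\]
has a solution of size $O(\varepsilon)$, continuous in $(r,\nu)$. Without the term $\mathcal N$, the solution would be $\omega=\varepsilon\re(e^{it}\zeta_r)$, $\gamma=0$, $\kappa=\varepsilon(i\nu-\lambda(r))$. Therefore
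\[
 \kappa/\varepsilon=i\nu-\lambda(r)+O(\varepsilon).
\]
By Proposition \ref{prop_hopf}(b), there is a small rectangle centered at $(r_N,\nu_N)$ such that the real part of $i\nu-\lambda(r)$ has opposite signs on the two sides where $r$ is constant, and its imaginary part has opposite signs on the other two. For small $\varepsilon$, the same holds for $\kappa$. By the Poincar\'e--Miranda theorem, $\kappa$ vanishes at some point of the rectangle. There \eqref{eqn_periodic} holds, and $\omega_1\ne0$.
\end{proof}

We return to the coordinate $s$ and check the regularity of this solution. Put $\tilde c=c+\gamma$, which is positive for small $\varepsilon$, and $\delta=1/2N$. Equation \eqref{eqn_periodic} can be written as
\[
 \triangle\omega=e^{w+\omega}\big(\nu\omega_t+\tilde c(w_s+\omega_s)-1\big)+e^wR .
\]
We know that $\omega\in H^5_t\cX^2_\delta$. If $\omega\in H^j_t\cX^k_\delta$ with $j,k\ge2$, then the right side is in $H^{j-1}_t\cY^{k-1}_\delta$, so $\omega\in H^{j-1}_t\cX^{k+1}_\delta$ by Lemma \ref{lem_laplace}. After three steps, $\omega\in H^2_t\cX^5_\delta$, with norm $O(\varepsilon)$. By interior parabolic regularity, $\omega$ is smooth on the cylinder.

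Thus \eqref{eqn_ansatz} defines a solution $g(t)$, $t\in\Real$, in the sense of Definition \ref{defn_solution}. Its curvature is $1-\nu\omega_t-\tilde c(w_s+\omega_s)$, which lies in $\cX^4_\delta$. Its area is periodic and satisfies $\frac d{dt}\mathrm{Area}=\mathrm{Area}-4\pi\tilde\chi$, so it equals $4\pi\tilde\chi$. The conformal factor and the curvature are H\"older continuous on the sphere, have finite energy, and lie in the weighted space $C^{2,\alpha}$. In particular, $g(0)$ satisfies the hypotheses of the existence theorem of \cite{Yin3}.

It remains to show that the oscillation is not caused by a motion of the coordinates.

\begin{lem}\label{lem_nontrivial}
Let $\varepsilon$ be small and let $m\ge1$. The lifts of the metrics $g(t)$ to $C_{mN}$ are not all isometric, and neither are their completions.
\end{lem}
\begin{proof}
Suppose that they are, and put $U(s,\theta,t)=(w+\omega)(s,\theta,\nu t)$. The two cone angles differ from each other and from $2\pi$. So an isometry fixes both cone points and is a conformal or anticonformal map of the cylinder. It has the form $(s,\theta)\mapsto(s+\sigma,\pm\theta+\vartheta)$. As $U$ is even in $\theta$, we may write
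\[
 U(s,\theta,t)=U(s+\sigma(t),\theta+\vartheta(t),0).
\]
Using evenness again, $U(\cdot,\cdot,0)$ has period $2\vartheta(t)$ in $\theta$. It is not independent of $\theta$, since $w$ is not. Hence $\vartheta(t)$ takes finitely many values modulo $2\pi mN$.

The number $\sigma(t)$ is determined by the moment $\int se^U$, so it is $C^1$ and periodic in $t$. The function $U(s-\sigma(t),\theta,t)$ of $(s,\theta)$ depends continuously on $t$ and ranges over a finite set. Therefore $U(s,\theta,t)=U(s+\sigma(t),\theta,0)$. Equation \eqref{eqn_w} now gives
\[
 (\sigma'(t)+\tilde c)\,U_s(\cdot,\cdot,0)=1-R_{g(0)} .
\]
So $\sigma'$ is constant, and it is zero by periodicity. This contradicts $\omega_t\not\equiv0$.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm_breather}
For every sufficiently large integer $N$, there are a divisor $\beta$ on the Riemann sphere, supported at $0$ and $\infty$ with both cone angles equal to $2\pi N+O(\sqrt N)$, and a solution $g(t)$, $t\in\Real$, of the normalized Ricci flow \eqref{eqn_flow} in this conformal class, with the following properties.

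(a) There are $T>0$ and a dilation $\varphi$ such that $g(t+T)=\varphi^*g(t)$ for all $t$.

(b) The scalar curvature is $1+O(N^{-1/2})$, uniformly in space and time.

(c) The metrics $g(t)$ are not all isometric, and none of them is a soliton.

(d) As $t\to\infty$, $g(t)$ does not converge in the Gromov--Hausdorff sense, and none of its subsequential limits is a soliton.
\end{thm}
\begin{proof}
Take the solution constructed above, with $\varepsilon$ small depending on $N$. The cone angles are $2\pi Na_\pm$, and $r=O(N^{-1/2})$. Property (a) holds with $T=2\pi/\nu$ and $\varphi(z)=e^{\tilde cT/N}z$. Property (b) follows from the formula for the curvature.

The first part of (c) is Lemma \ref{lem_nontrivial}. If $g(t_0)$ were a soliton, then its pull-backs by the flow of $X$ would form a solution. By Lemma \ref{lem_unique}, all $g(t)$ with $t\ge t_0$ would be isometric, and by (a) this would hold for all $t$.

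Finally, the isometry class of $g(t)$ is continuous and periodic in $t$. So the subsequential limits are exactly the metrics $g(t)$, $0\le t\le T$, and (d) follows from (c).
\end{proof}

\begin{cor}\label{cor_genus}
On every closed Riemann surface $S$ there are a divisor $\beta$ and a metric in $(S,\beta)$ whose normalized Ricci flow exists for all time, has curvature between $\frac12$ and $2$, and does not converge in the Gromov--Hausdorff sense.
\end{cor}
\begin{proof}
By the Riemann--Roch theorem, there is a meromorphic function $\Phi$ on $S$ which vanishes at only one point, say to order $m$. Let $g(t)$ be given by Theorem \ref{thm_breather}. Then $\Phi^*g(t)$ is a solution on $S$, with cone points at the zero, the poles and the branch points of $\Phi$.

For small $\eta$, the set $\Omega=\{\abs\Phi<\eta\}$ is a disc on which $\Phi$ is the $m$-th power of a coordinate. So $(\Omega,\Phi^*g(t))$ is isometric to the corresponding disc in the completion of $(C_{mN},g(t))$. By \eqref{eqn_ansatz}, we have $g(t)\le Ce^{-2a_+\tilde ct}g(0)$ on $\{\abs z\ge\eta\}$ for $t\ge0$. Hence, in both surfaces, the diameter of the complement of the disc tends to zero. Collapsing that complement to a point gives the same metric space in both cases. So the Gromov--Hausdorff distance between the two surfaces tends to zero. The completion of $(C_{mN},g(t))$ does not converge, by periodicity and Lemma \ref{lem_nontrivial}.
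\end{proof}

\begin{rem}
The metrics $-t\,g(-\log(-t))$, $t<0$, solve the unnormalized Ricci flow and form a shrinking breather in the sense of \cite{Per}. We do not expect these breathers to be stable, because $Q(\cdot,k,1)$ has a positive root for $k>1$. It remains possible that the conical flow converges to a soliton for generic initial metrics. By Theorem \ref{thm_stable}, such a statement would have to allow limits which are not gradient solitons.
\end{rem}

\end{document}
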